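# A short proof of path continuity for analytic Ornstein–Uhlenbeck semigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assaad and van Neerven proved that the mild solution of $dX=AX\,dt+dW$ in an arbitrary Banach space has a continuous modification if its transition semigroup is analytic on $L^2$ of the invariant measure. We give a one-page proof from Cauchy's estimate, Gaussian concentration and Kolmogorov's criterion for real-valued processes.

## 1. The theorem

Let $E$ be a real Banach space, not necessarily separable. Let $H$ be a real Hilbert space, $i:H\to E$ a bounded operator, and $W$ an $H$-cylindrical Brownian motion. Let $A$ generate a $C_0$-semigroup $S$ on $E$. All $E$-valued random variables are strongly measurable.

The mild solution of $dX=AX\,dt+i\,dW$ with initial value $x$, whenever it exists, is
$$X^x(t)=S(t)x+X^0(t),\qquad X^0(t)=\int_0^tS(t-r)\,i\,dW(r).$$
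Here $X^0(t)$ is centred Gaussian, and
$$\mathbb E\langle X^0(t),x^*\rangle^2=\int_0^t\|i^*S^*(r)x^*\|_H^2\,dr,\qquad x^*\in E^*. \tag{1}$$

As in [1], a Radon probability measure $\mu$ on $E$ is called *invariant* if the mild solution exists and the process
$$Z(t)=S(t)Y+X^0(t) \tag{2}$$
is stationary when $Y$ has law $\mu$ and is independent of $W$. The transition semigroup $P(t)f(x)=\mathbb Ef(X^x(t))$ then acts on $L^2(\mu)$.

**Theorem.** *Suppose that $\mu$ is invariant and that $P$ is analytic on $L^2(\mu)$. Then, for every $x\in E$, the process $X^x$ has a continuous modification.*

Taking for $\mu$ the centred Gaussian invariant measure $\mu_\infty$ gives the main theorem of Assaad and van Neerven [1, Theorem 2.6].

### Previous work

The only proof I know in this generality is the original one. It has three ingredients.

1. The structure theory of analytic Ornstein–Uhlenbeck semigroups [7, 10] shows that $Q_\infty A^*$ extends to a bounded operator, where $Q_\infty$ is the covariance of $\mu_\infty$. This controls the increments of $\langle Z(t),x^*\rangle$.
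2. Anderson's inequality and invariance properties of the Cameron–Martin space reduce the problem to separable $E$.
3. Two continuity theorems for Gaussian processes, due to Carmona and to Fernique, lead from scalar increments to continuity in norm. Fernique's criterion for vector-valued processes [6] rests on Talagrand's majorizing measure theorem.

Other approaches need further hypotheses or machinery. Factorization [5] requires extra integrability of $S(\cdot)i$ near zero. The recent chaining theorem of Veraar and van Winden [15, Section 6] allows any $C_0$-semigroup, but requires martingale type 2 and a $\gamma$-radonifying noise coefficient. Schmuland [14] constructs non-symmetric Ornstein–Uhlenbeck processes through the theory of Dirichlet forms. The potential-theoretic criterion of Beznea, Cîmpean and Röckner [3] starts from a process already known to be càdlàg.

### What is new

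The proof below uses none of the ingredients 1–3. It tests $Z$ against bounded Lipschitz functions instead of linear functionals. Analyticity can then be applied directly, in a three-term identity (Lemma 1). Since distance functions are Lipschitz, continuity in norm follows from Fatou's lemma and the triangle inequality (Lemma 2).

The proof also gives slightly more. The measure $\mu$ need not be Gaussian, and analyticity can be weakened to any polynomial bound on $\|P'(t)\|$ near zero (Remark 1).

Three ideas are borrowed. The passage to the stationary process is taken from [1]. Applying Kolmogorov's criterion to functions of a Markov process is familiar from Bakry and Émery [2]. Finite minima of distance functions were used by Röckner and Schmuland [13] to prove tightness of capacities.

## 2. Three textbook facts

Appendix A recalls the short proofs of (B) and (C).

**(A) Cauchy's estimate.** An analytic semigroup satisfies $\|P'(t)\|\le K/t$ for $0<t\le2$, by Cauchy's formula on a disc of radius proportional to $t$. Hence
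$$\|P(s+h)-P(s)\|_{L^2(\mu)\to L^2(\mu)}\le Kh/s,\qquad 0<h\le s\le1 .$$

**(B) Gaussian concentration.** Let $G$ be a centred Gaussian random variable in $E$ with $\mathbb E\langle G,x^*\rangle^2\le\sigma^2\|x^*\|^2$ for all $x^*\in E^*$. For every bounded 1-Lipschitz $f:E\to\mathbb R$ and every $p\ge1$,
$$\mathbb E|f(G)-\mathbb Ef(G)|^p\le c_p\,\sigma^p,$$
where $c_p$ depends only on $p$.

**(C) Kolmogorov's criterion.** Let $p\ge1$ and $\alpha=1/(6p)$, and let $\mathbb D$ be the set of dyadic rationals in $[0,1]$. For a real process $\xi$ put
$$[\xi]=\sup_{s,t\in\mathbb D,\ s\ne t}\frac{|\xi(t)-\xi(s)|}{|t-s|^\alpha}.$$
If $\mathbb E|\xi(t)-\xi(s)|^p\le C|t-s|^{4/3}$ for all $s,t\in\mathbb D$, then $\mathbb E[\xi]\le C'$, where $C'$ depends only on $C$ and $p$.

## 3. Proof of the theorem

Realize $Y$ on the product of the given probability space with $(E,\mu)$, and define $Z$ by (2). Let $\mathcal L$ be the set of 1-Lipschitz functions $f:E\to[0,1]$.

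**Lemma 1.** *For $p=8$ there is a constant $C$ such that*
$$\mathbb E|f(Z(t+h))-f(Z(t))|^p\le Ch^{4/3}\qquad(f\in\mathcal L,\ t\ge0,\ 0<h\le1). \tag{3}$$

*Proof.* For $0<u\le2$ put
$$R(u)=f(Z(u))-(P(u)f)(Y).$$
Given $Y=y$, this is $f(S(u)y+X^0(u))$ minus its mean. By (1), fact (B) applies to $G=X^0(u)$ with $\sigma^2=u\|i\|^2\sup_{r\le2}\|S(r)\|^2$. Integrating over $y$ gives
$$\mathbb E|R(u)|^8\le C_1u^4,$$
with $C_1$ independent of $f$ and $u$.

For $h\le s\le1$, write
$$f(Z(s+h))-f(Z(s))=R(s+h)-R(s)+\big(P(s+h)f-P(s)f\big)(Y).$$
The last term has absolute value at most 1. Its eighth moment is therefore at most its second moment, which by (A) is at most $K^2h^2/s^2$. By stationarity, the left-hand side has the same law as $f(Z(t+h))-f(Z(t))$. Hence
$$\mathbb E|f(Z(t+h))-f(Z(t))|^8\le C_2\Big(s^4+\frac{h^2}{s^2}\Big).$$
Take $s=h^{1/3}$. ∎

**Lemma 2.** *Let $Z$ be any $E$-valued process satisfying (3) for some $p\ge1$. Suppose there is a separable set $M\subseteq E$ such that $Z(t)\in M$ almost surely for each $t$. Then:*

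*(a) almost surely, $Z$ is uniformly continuous on $\mathbb D$;*

*(b) for each $t\in[0,1]$, almost surely $Z(r)\to Z(t)$ as $r\to t$ in $\mathbb D$.*

*Proof.* Let $d(x,y)=\min(1,\|x-y\|)$, and let $(x_k)$ be dense in $M$. The functions
$$g_k=d(\cdot,x_k),\qquad f_n=\min_{k\le n}g_k$$
belong to $\mathcal L$, and $f_n\to0$ pointwise on $M$. For $x,y\in E$, choose $k\le n$ with $g_k(x)=f_n(x)$. Since $d(x,y)\le g_k(x)+g_k(y)$, we obtain
$$d(x,y)\le2f_n(x)+\max_{k\le n}|g_k(x)-g_k(y)|. \tag{4}$$

By (C), $\mathbb E[f(Z)]\le C'$ for all $f\in\mathcal L$. Using Fatou's lemma for the last assertion, we have almost surely
$$Z(\mathbb D)\subseteq M,\qquad [g_k(Z)]<\infty\ \text{ for all }k,\qquad \liminf_n\,[f_n(Z)]<\infty .$$
Fix such an outcome. Along a subsequence, the functions $t\mapsto f_n(Z(t))$ have a common Hölder bound and tend to zero pointwise on the totally bounded set $\mathbb D$. Along that subsequence they therefore tend to zero uniformly.

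Given $\varepsilon>0$, choose $n$ with $f_n(Z)\le\varepsilon$ on $\mathbb D$. By (4),
$$d(Z(s),Z(t))\le2\varepsilon+|t-s|^\alpha\max_{k\le n}\,[g_k(Z)],\qquad s,t\in\mathbb D .$$
This proves (a).

Let $\widetilde Z$ be the continuous extension of $Z|_{\mathbb D}$ to $[0,1]$, and fix $t$. As $r\to t$ in $\mathbb D$, the variables $g_k(Z(r))$ tend to $g_k(\widetilde Z(t))$ almost surely. By (3), they also tend to $g_k(Z(t))$ in $L^p$. So almost surely these two limits agree for every $k$, and (4) gives
$$d(Z(t),\widetilde Z(t))\le2f_n(Z(t))\longrightarrow0 .$$
This proves (b). ∎

**Conclusion.** Each $Z(t)$ has law $\mu$. Being Radon, $\mu$ is carried by a countable union of compact sets, which is separable. By the two lemmas, $Z$ satisfies (a) and (b).

The process $X^x(t)-Z(t)=S(t)(x-Y)$ has continuous paths, so $X^x$ also satisfies (a) and (b). These statements involve only $X^x$, and therefore hold on the original probability space. The continuous extension of $X^x|_{\mathbb D}$ is thus a modification of $X^x$ on $[0,1]$.

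The same argument applies on each interval $[N,N+1]$, and the extensions agree at the integers. This proves the theorem. ∎

## 4. Remarks

**Remark 1 (less than analyticity suffices).** Suppose only that $P$ is differentiable on $L^2(\mu)$, with $\|P'(t)\|\le Kt^{-\beta}$ on $(0,2]$ for some $\beta\ge1$. With $p=8\beta$, the proof of Lemma 1 bounds the left-hand side of (3) by $C(s^{4\beta}+h^2s^{-2\beta})$. The choice $s=h^{1/(3\beta)}$ gives (3), so the theorem remains true.

**Remark 2 (why test functions are needed).** Kolmogorov's criterion cannot be applied to $Z$ itself. Take $E=H=\ell^2$, $i=I$ and $Ae_n=-\lambda_ne_n$, with $\lambda_n=n\log^2(n+1)$. An invariant measure exists because $\sum1/\lambda_n<\infty$, and $P$ is self-adjoint, hence analytic. For small $h$, however,
$$\mathbb E\|Z(h)-Z(0)\|^2=\sum_n\frac{1-e^{-\lambda_nh}}{\lambda_n}\ge(1-e^{-1})\sum_{n\ge1/h}\frac1{\lambda_n}\ge\frac{c}{\log(1/h)} .$$

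## Appendix A. The standard proofs of (B) and (C)

*Proof of (B)* (Maurey and Pisier, see [12]). By the Karhunen–Loève expansion [4, Section 3.5], $G$ has the law of an almost surely convergent series $\sum\gamma_ke_k$, with $e_k\in E$ and independent standard Gaussians $\gamma_k$. By dominated convergence it suffices to treat the partial sums.

Since $\sum\langle e_k,x^*\rangle^2\le\sigma^2\|x^*\|^2$, the function $F(a)=f(\sum_{k\le n}a_ke_k)$ is $\sigma$-Lipschitz on Euclidean $\mathbb R^n$. After mollification we may assume it is smooth. Let $\gamma,\gamma'$ be independent standard Gaussian vectors in $\mathbb R^n$. Then
$$F(\gamma)-F(\gamma')=\int_0^{\pi/2}\nabla F(\gamma\sin\theta+\gamma'\cos\theta)\cdot(\gamma\cos\theta-\gamma'\sin\theta)\,d\theta .$$
The two vectors in parentheses are independent standard Gaussians, so the integrand has $L^p$-norm at most $\sigma\|\gamma_1\|_p$. The inequalities of Jensen and Minkowski give $\|F(\gamma)-\mathbb EF(\gamma)\|_p\le\frac\pi2\sigma\|\gamma_1\|_p$. ∎

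*Proof of (C).* Let $\Delta_j=\max_{0\le k<2^j}|\xi((k+1)2^{-j})-\xi(k2^{-j})|$. Then
$$\mathbb E\Delta_j\le(2^j\,C\,2^{-4j/3})^{1/p}=C^{1/p}2^{-2\alpha j}.$$
If $s,t\in\mathbb D$ and $2^{-m-1}<|t-s|\le2^{-m}$, successive binary truncation of $s$ and $t$ gives $|\xi(t)-\xi(s)|\le2\sum_{j\ge m}\Delta_j$. Thus $[\xi]\le4\sum_{j\ge0}2^{\alpha j}\Delta_j$, and $\mathbb E[\xi]\le4C^{1/p}\sum_{j\ge0}2^{-\alpha j}$. ∎

## Appendix B. The square root theorem of [1]

This appendix is independent of the proof above. The other result announced in the abstract of [1], its Theorem 5.5, identifies the domain of a square root. It is proved there through a bisectorial operator matrix, which can also be avoided.

Let $D$ be a closed, densely defined operator between complexified Hilbert spaces. Let $B$ be a bounded operator on the target space with $B+B^*=I$. Put $T=D^*BD$, and let $U$ be the restriction of $DD^*B$ to $\mathcal R=\overline{\operatorname{ran}D}$.

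Section 5 of [1] works with the case $D=D^H_{\mathcal O}$, $T=-L_{\mathcal O}$, $U=-\underline L_{\mathcal O}$. We regard $L_{\mathcal O}$ as defined by this formula, and make no claim about its relation to the killed process.

**Proposition.** *Suppose $U$ is sectorial and has a bounded $H^\infty$-calculus of angle less than $\pi/2$. Then*
$$\operatorname{dom}T^{1/2}=\operatorname{dom}D,\qquad \operatorname{dom}U^{1/2}=\mathcal R\cap\operatorname{dom}(D^*B),$$
*with $\|T^{1/2}v\|\asymp\|Dv\|$ and $\|U^{1/2}g\|\asymp\|D^*Bg\|$.*

We use McIntosh's square function theorem [8, Theorem 7.3.1]: if such a $U$ is injective, then $\int_0^\infty\|U^{1/2}e^{-tU}g\|^2dt\asymp\|g\|^2$. Combining square functions with an intertwining relation is a standard route to Riesz transforms; see [9, 11].

*Proof.* For $g\in\operatorname{dom}U$ we have
$$\|D^*Bg\|^2=\langle Ug,Bg\rangle. \tag{5}$$
So $Ug=0$ forces $Bg\perp\mathcal R$, and then $\|g\|^2=2\operatorname{Re}\langle Bg,g\rangle=0$. Thus $U$ is injective.

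The operator $T$ is associated with the closed sectorial form $\langle BDu,Dv\rangle$. Hence $e^{-tT}$ is bounded analytic, and $\operatorname{dom}T^2$ is a core for both $D$ and $T^{1/2}$.

Let $u\in\operatorname{dom}D$, $\lambda>0$ and $v=(\lambda+T)^{-1}u$. Then $Tv=u-\lambda v\in\operatorname{dom}D$, so $(\lambda+U)Dv=Du$. Thus $D$ intertwines the resolvents of $T$ and $U$. Since $D$ is closed, the resolvent formulas for semigroups and square roots give $De^{-tT}=e^{-tU}D$ on $\operatorname{dom}D$, and $DT^{1/2}=U^{1/2}D$ on $\operatorname{dom}T^2$.

Because $B+B^*=I$, we have $-\frac d{dt}\|e^{-tT}w\|^2=\|De^{-tT}w\|^2$. Take $w=T^{1/2}v$ with $v\in\operatorname{dom}T^2$, so that $\|e^{-tT}w\|=O(t^{-1/2})$. Integration gives
$$\|T^{1/2}v\|^2=\int_0^\infty\|De^{-tT}T^{1/2}v\|^2dt=\int_0^\infty\|U^{1/2}e^{-tU}Dv\|^2dt\asymp\|Dv\|^2 .$$
This holds on a common core, which proves the assertions about $T$.

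For $g\in\mathcal C:=D(\operatorname{dom}T^2)$, say $g=Dv$, it follows that
$$\|U^{1/2}g\|=\|DT^{1/2}v\|\asymp\|Tv\|=\|D^*Bg\|.$$
It remains to check that $\mathcal C$ is a common core. Since $\mathcal C=(1+U)^{-1}D(\operatorname{dom}T)$ and $D(\operatorname{dom}T)$ is dense in $\mathcal R$, it is a core for $U$, hence for $U^{1/2}$.

On $\mathcal R$ we have $D^*B=D^*B_0$, where the compression $B_0$ of $B$ to $\mathcal R$ is coercive, hence invertible. As $\operatorname{dom}DD^*$ is a core for $D^*$, the space $\operatorname{dom}U$ is a core for $D^*B|_{\mathcal R}$. By (5), so is $\mathcal C$. ∎
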